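\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem,hyperref}
\setlist[itemize]{leftmargin=1.8em}
\setlist[enumerate]{leftmargin=2.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\calD}{\mathcal D}
\newcommand{\calM}{\mathcal M}
\newcommand{\bfK}{\mathbf K}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfp}{\mathbf p}
\newcommand{\bfe}{\mathbf e}

\begin{document}

\title{Generic mixing for two-dimensional Euler flows\\ with slowly decaying vorticity}
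\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76B47, 35Q35, 35B40}
\keywords{mixing, loss of compactness, Baire category, Lamb dipole, vortex stability}

\begin{abstract}
\v Sver\'ak conjectured that generic solutions of the two-dimensional Euler equations lose compactness in infinite time. We prove a strong form of this statement for smooth, slowly decaying vorticities: along a sequence of times, the whole vorticity of a generic solution is drawn into arbitrarily thin filaments. On the half-plane this holds for nonnegative vorticities in $W^{k,p}$ with $p>2$, and for those decaying like $|x|^{-\alpha}$ with $\alpha<1$. On the plane it holds without sign or symmetry conditions, in the class where the normalized Biot--Savart integral converges absolutely. The exponent $\alpha=1$ is the threshold on the half-plane: for every $\alpha>1$, ordered sums of Lamb dipoles are stable under nonnegative perturbations of size $\delta\jb{x}^{-\alpha}$, which may have infinite mass, impulse and energy.
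\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study the large-time behavior of \textbf{generic solutions} to the incompressible Euler equation
\begin{equation}\label{eq:Euler}
\left\{
\begin{aligned}
&\partial_t\omega+u[\omega]\cdot\nabla\omega=0,\\
&u[\omega](x)=\int_{\R^2}\big(K(x-y)-K(-y)\big)\,\omega(y)\,dy,\qquad K(z)=\frac{(-z_2,z_1)}{2\pi|z|^2},
\end{aligned}
\right.
\end{equation}
on $\R^2$ and on the half-plane $\R^2_+=\{x_2\ge0\}$. A vorticity on $\R^2_+$ is identified with its odd extension in $x_2$. Subtracting $K(-y)$ places the observer on the fluid particle that starts at the origin. For $\omega_0\in L^1\cap L^\infty$ this only translates the Yudovich solution \cite{Y} by a time-dependent vector. For bounded $\omega$, the integral in \eqref{eq:Euler} converges absolutely exactly when
\[
D[\omega]:=\int_{\R^2}\frac{|\omega(y)|}{\jb{y}^{2}}\,dy<\infty,\qquad \jb{y}:=(1+|y|^2)^{1/2}.
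\]

The distribution function of $\omega$ is conserved, but it can be lost in a weak limit as $t\to\infty$. \v Sver\'ak \cite{Sv} conjectured that such a loss is typical, namely that generic vorticity orbits are not precompact; see also \cite{DE}. Coherent vortices work against it. In the half-plane, Abe, Jeong and Yao \cite{AJY} showed that a train of Lamb dipoles ordered by speed keeps its shape forever, and so do all nearby nonnegative solutions. Their proof uses the impulse $\int x_2\omega$ and the energy, and hence fast decay of the vorticity. In this paper we show that the decay rate decides whether such structures survive or are typically destroyed, and we find the critical rate.

\subsection{Complete mixing and the main results}

On an unbounded domain, even a traveling wave has a noncompact orbit. We therefore use the translation invariant quantity
\[
\calM[\omega]:=\sup_{x\in\R^2}\int_{|y-x|<1}|\omega(y)|\,dy,
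\]
and say that a solution \emph{mixes completely along $t_n$} if $\calM[\omega(t_n)]\to0$. In that case each set $\{|\omega|>\lambda\}$, whose area does not change, fills a vanishing fraction of every unit disk. No vortex survives anywhere.

For $1\le k\le\infty$, let $C^k_\alpha$ be the space of functions such that $\jb{x}^{\alpha+j}\nabla^j\omega$ is continuous and tends to zero at infinity for all $j\le k$, with the corresponding supremum norms. Spaces with $k=\infty$ carry their Fr\'echet topology. The solutions in our first result are global and unique by Proposition \ref{prop:WP}.

\begin{mainthm}[Generic mixing on the half-plane]\label{thm:A}
Let $1\le k\le\infty$. Let $X$ be either $W^{k,p}(\R^2_+)$ with $2<p<\infty$, or $C^k_\alpha(\R^2_+)$ with $0<\alpha<1$, and let $X_+=\{\omega_0\in X:\omega_0\ge0\}$. For every $\omega_0$ in a dense $G_\delta$ subset of $X_+$, there are times $t_n\to\infty$ such that
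\[
\lim_{n\to\infty}\ \sup_{t_n\le t\le nt_n}\calM[\omega(t)]=0 .
\]
\end{mainthm}

For even slower decay, neither the wall nor the sign condition is needed. Let $Y^k$ be the space of functions on $\R^2$ with $D[\omega]<\infty$ whose derivatives of order $0\le j\le k$ are continuous and tend to zero at infinity. Its topology is given by $D[\omega]$ and $\nrm{\nabla^j\omega}_{L^\infty}$, $j\le k$.

\begin{mainthm}[Generic mixing on the plane]\label{thm:B}
Let $1\le k\le\infty$. For every $\omega_0$ in a dense $G_\delta$ subset of $Y^k$, equation \eqref{eq:Euler} has a unique solution for all $t\ge0$, and
\[
\liminf_{t\to\infty}\calM[\omega(t)]=0 .
\]
\end{mainthm}

The last result shows that the range of $\alpha$ in Theorem \ref{thm:A} is optimal up to the endpoint. Let $\bar\omega_1,\dots,\bar\omega_N$ be Lamb dipoles centered at the origin (see \S\ref{subsec:Lamb}), with speeds $V_1>\dots>V_N>0$. For $\bfp\in\R^N$, put $\bar\omega_{\bfp}=\sum_i\bar\omega_i(\cdot-p_i\bfe_1)$.

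\begin{mainthm}[Stability of Lamb dipoles above the threshold]\label{thm:C}
Let $\alpha>1$ and $\varepsilon>0$. There is $D_0>0$ such that, for each $\bar\bfp$ with $\bar p_i-\bar p_{i+1}\ge D_0$ for all $i<N$, there is $\delta>0$ with the following property. If
\[
\omega_0\ge0\quad\text{and}\quad|\omega_0(x)-\bar\omega_{\bar\bfp}(x)|\le\delta\jb{x}^{-\alpha}\qquad\text{on }\R^2_+,
\]
then, in the frame where the fluid is at rest at infinity, for every $t\ge0$ there is $\bfp(t)$ with
\[
\nrm{\omega(t)-\bar\omega_{\bfp(t)}}_{L^2}\le\varepsilon,\qquad |p_i(t)-\bar p_i-V_it|\le\varepsilon(1+t),\quad 1\le i\le N .
\]
\end{mainthm}

\begin{remark}
We comment on the statements.
\begin{itemize}
\item In Theorems \ref{thm:A} and \ref{thm:B}, for each $\lambda>0$, the function $\omega\mathbf 1_{\{|\omega|>\lambda\}}$ has constant $L^2$ norm and tends to zero in $H^{-1}$ along the mixing times. Indeed, its convolution with a fixed mollifier is bounded in $L^1$ and is $O(\calM[\omega])$ in $L^\infty$. In Theorem \ref{thm:A}, a generic orbit is therefore not precompact in $L^p$, even modulo translations. It does not converge to a sum of traveling waves either.
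\item The underlying instability concerns solutions of finite energy. By Proposition \ref{prop:flatten}, \emph{every} bounded, compactly supported, nonnegative vorticity on $\R^2_+$ is mixed to any prescribed degree by a nonnegative $C_c^\infty$ perturbation that is arbitrarily small in $X$. This includes the stable trains of \cite{AJY}. Proposition \ref{prop:shred} does the same in $Y^k$ for every bounded, compactly supported vorticity on the plane, such as the Rankine vortex.
\item For $\alpha>1$, Theorem \ref{thm:C} gives a nonempty open subset of $(C^k_\alpha)_+$ on which $\inf_t\calM[\omega(t)]>0$. For $\alpha\le2$ it allows infinite mass, impulse and energy, and appears to be new already for $N=1$.
\item Theorems \ref{thm:A} and \ref{thm:B} depend on slow decay: the spaces $X$ and $Y^k$ contain flows with infinite energy and unbounded velocity. We do \emph{not} prove \v Sver\'ak's conjecture on compact domains, where it was posed, or in finite energy classes. We also leave open the endpoints $\alpha=1$ and $p=2$, and sign-changing data in Theorem \ref{thm:A}.
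\end{itemize}
\end{remark}

\subsection{Ideas of the proofs}\label{subsec:ideas}

\subsubsection{Mixing a flow that we know nothing about}
By the Baire theorem, it suffices to mix an arbitrary compactly supported vorticity $\zeta_0$ by a small perturbation. A small perturbation acts slowly, and the evolution of $\zeta_0$ over such long times is not understood. We therefore never compare the perturbed solution with the unperturbed one. We add a weak vortex of very large size. On its scale $\zeta$ is negligible, so the large vortex follows a known solution and acts on $\zeta$ as a linear flow. We then need a linear flow that mixes $\zeta$ whatever its own dynamics may be.

\medskip\noindent\textbf{Erosion at the wall.}
A weak strain cannot be expected to tear a strong vortex apart. It can, however, press the vortex against the wall. Vorticity in front pushes down the vorticity behind it; in \cite{AJY} this exchange of impulse is an error term that has to be controlled. Here it drives the proof. We place $\zeta$ next to the rear stagnation point of a huge Lamb dipole. The self-interaction of $\zeta$ conserves its impulse, so the strain drains that impulse, however weak the strain is. A bounded nonnegative vorticity with small impulse is thin. The dipole has to outrun $\zeta$, so at size $L$ its vorticity is of order $1/L$. This explains the thresholds $\alpha=1$ and $p=2$.

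\medskip\noindent\textbf{Strong strain from weak vorticity.}
On the plane we need a strong strain. Weak vorticity spread over many dyadic scales produces one, as in the example of Bahouri and Chemin \cite{BC}. But that strain is bounded by $\int|\omega|/|y|^2$, which has to be small initially. We therefore let the equation build it. A Riccati inequality shows that a strongly straining configuration flattens itself, so that this integral becomes small, and we run that solution backward in time.

\subsubsection{Stability with infinite impulse}
In Theorem \ref{thm:C} the variational principle cannot be applied to the whole solution. We apply it to a part $f$, into which each particle is admitted gradually while it moves fast. The remainder then automatically keeps its initial decay in the region occupied by the dipoles, and its strain is integrable in time because $\alpha>1$. As in \cite{AJY}, we divide $f$ by moving borders and use that the energy flux across a border is much smaller than the impulse flux. We make the borders smooth and let them widen with time. A single commutator estimate then replaces the Lagrangian analysis of \cite{AJY}.

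\subsection{Related works}

\subsubsection{Mixing and generic behavior}
Mixing for smooth Euler flows is known in perturbative regimes through inviscid damping, starting with Bedrossian--Masmoudi \cite{BM}. Guo--Luo \cite{GL} proved weak convergence near shear flows in the infinite channel, where the perturbation is carried to infinity. For large data, Elgindi--Murray--Said \cite{EMS} described the relaxation of scale-invariant solutions, which obey a one-dimensional equation, and Suleiman \cite{Su} constructed dense orbits in that class. The closest result to ours is due to Alazard--Said \cite{AS}. They showed that the vorticity gradient is unbounded in time for a dense $G_\delta$ set of data in $W^{1,p}(\mathbb T^2)$, $p>2$, with a companion result on $\R^2$. Unbounded gradients do not exclude a precompact orbit. We know of no earlier generic mixing theorem for smooth solutions of the full two-dimensional equation.

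\subsubsection{Slowly decaying vorticity}
Well-posedness with growing velocity is studied in \cite{CoKe,CoKo}. We include a short proof adapted to our spaces, based on the Lagrangian method of \cite{MP}. Chen--Zhang \cite{CZ} used dilated copies of the Bahouri--Chemin flow to obtain double exponential gradient growth with nondecaying vorticity. Our \S\ref{sec:plane} uses a version of the key lemma of Kiselev--\v Sver\'ak \cite{KS}. It is close in spirit to the multiscale constructions in \cite{BL,EJ} and to the leading order model in \cite{ES}.

\subsubsection{Dipoles on the half-plane}
The large-time theory of nonnegative vorticity on $\R^2_+$ goes back to \cite{ISG,ILN}. Abe--Choi \cite{AC} proved orbital stability of the Lamb dipole. The finite mass condition was removed in \cite{ACJ}, the estimate was made quantitative in \cite{LSZ}, and the sign condition was removed in \cite{ACJQ} under a moment assumption. All of these works, and \cite{AJY}, require $x_2\omega_0\in L^1$. Smooth moving cutoffs come from the multi-soliton theory of Martel--Merle--Tsai \cite{MMT}. The erosion of a compressed dipole is described in \cite{CGV} in the axisymmetric setting.

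\subsection{Organization of the paper}
Section \ref{sec:prelim} treats the Cauchy problem and recalls the Lamb dipoles. Section \ref{sec:stir} describes the action of a large weak vortex. Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in \S\ref{sec:wall}, \S\ref{sec:plane} and \S\ref{sec:stability}, respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}
We write $L_c^\infty$ for the bounded, compactly supported functions. We write $\calD$ for the bounded functions that tend to zero at infinity and have $D[\omega]<\infty$, with the norm $\nrm{\omega}_\calD=\nrm{\omega}_{L^\infty}+D[\omega]$. The spaces $X$ and $Y^k$ embed continuously in $\calD$, and $X$ is contained in $L^p$ for some $p<\infty$. Smooth compactly supported functions are dense in $Y^k$, and the nonnegative ones on $\R^2_+$ are dense in $X_+$.

A \emph{solution} on $[0,T]$ is a function $\omega(t)=\omega_0\circ\Phi(t,\cdot)^{-1}$, bounded in $\calD$, where $\Phi$ is the area-preserving flow of $u[\omega]$. Note that $\Phi(t,0)=0$. Data in $L^\infty_c$ have global solutions by \cite{Y}. We put $m(s)=s(1+\log_+(1/s))$. This function is increasing, and $m(Cs)\le Cm(s)$ for $C\ge1$.

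\subsection{Velocity bounds and the Cauchy problem}
We use the identity
\begin{equation}\label{eq:K-id}
|K(z)-K(z')|=\frac{|z-z'|}{2\pi|z||z'|}.
\end{equation}
Let $B$ be a disk of radius $R$, and let $Z,Z':B\to\R^2$ be injective area-preserving maps with $|Z-Z'|\le sR$. Then
\begin{equation}\label{eq:K-int}
\int_B|K(Z(a))-K(Z'(a))|\,da\le CR\,m(s).
\end{equation}
Indeed, the integrand is at most $\phi(|Z|)+\phi(|Z'|)$ with $\phi(r)=\min\{1/r,sR/r^2\}$. Since $\phi$ decreases, each of these terms has integral at most $\int_{|z|\le R}\phi(|z|)\,dz$.

\begin{lemma}\label{lem:vel}
For $\omega\in\calD$ and $u=u[\omega]$, we have
\[
|u(x)|\le C\nrm{\omega}_\calD\jb{x},\qquad |u(x)-u(x')|\le C\nrm{\omega}_\calD\jb{x}\,m\big(|x-x'|/\jb{x}\big).
\]
\end{lemma}

\begin{proof}
Suppose that $|x-x'|\le\jb x$. On $|y|\le4\jb x$ apply \eqref{eq:K-int}. Elsewhere, $|K(x-y)-K(x'-y)|\le C|x-x'|\jb y^{-2}$ by \eqref{eq:K-id}. This proves the second bound in this range. Taking $x'=0$ gives the first bound, which in turn implies the second when $|x-x'|>\jb x$.
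\end{proof}

The next lemma allows a small additional drift, which will be the velocity of the vortex to be mixed.

\begin{lemma}\label{lem:stab}
Let $\tilde\omega$ be a solution on $[0,T]$ with flow $\tilde\Phi$ and $\nrm{\tilde\omega(t)}_\calD\le A$. Let $\omega(t)=\omega_0\circ\Phi(t,\cdot)^{-1}$, where $\Phi$ is a continuous area-preserving flow of $u[\omega]+b$. Assume that
\[
\nrm{\omega_0-\tilde\omega_0}_\calD+\nrm{b}_{L^\infty}\le\rho\le1.
\]
If $\nrm{\omega(t)}_\calD\le A+1$ on $[0,T]$, then there are $C,\gamma>0$ depending only on $A,T$ such that
\begin{equation}\label{eq:stab}
d(t):=\sup_a\frac{|\Phi(t,a)-\tilde\Phi(t,a)|}{\jb a}\le C\rho^\gamma .
\end{equation}
If $\omega_0\in L_c^\infty$ and $\rho\le\rho_0(A,T)$, the assumed bound on $\nrm{\omega(t)}_\calD$ holds automatically.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:vel} and Gronwall's inequality, $\jb{\Phi(t,a)}$ and $\jb{\tilde\Phi(t,a)}$ are comparable to $\jb a$. In particular $d$ is bounded. With $\mathcal K(x,y)=K(x-y)-K(-y)$, we write
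\[
u[\omega](x)-u[\tilde\omega](x)=\int\big(\mathcal K(x,\Phi(a))-\mathcal K(x,\tilde\Phi(a))\big)\omega_0(a)\,da+u\big[(\omega_0-\tilde\omega_0)\circ\tilde\Phi^{-1}\big](x).
\]
The last term is $O(\rho\jb x)$. Choose $C_1$ so that $|\Phi(a)|,|\tilde\Phi(a)|\ge2\jb x$ when $|a|\ge C_1\jb x$. By \eqref{eq:K-int}, the region $|a|\le C_1\jb x$ contributes $O(\jb x m(d))$. In complex notation,
\[
2\pi|\mathcal K(x,y)-\mathcal K(x,y')|=\Big|\frac{x}{y(x-y)}-\frac{x}{y'(x-y')}\Big|=\frac{|x|\,|y-y'|\,|x-y-y'|}{|y||y'||x-y||x-y'|}.
\]
So in the remaining region the kernel difference is $O(|x|\,d\,\jb a^{-2})$. Altogether,
\begin{equation}\label{eq:u-diff}
|u[\omega](x)-u[\tilde\omega](x)|\le C\jb x\,(m(d)+\rho).
\end{equation}
With Lemma \ref{lem:vel} this gives $d(t)\le C\int_0^t(m(d)+\rho)\,ds$, and Osgood's lemma yields \eqref{eq:stab}.

As long as \eqref{eq:stab} holds, we have
\[
D[\omega(t)]=\int\frac{|\omega_0(a)|}{\jb{\Phi(t,a)}^2}\,da\le D[\tilde\omega(t)]+C(\rho+\rho^\gamma).
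\]
For $\omega_0\in L^\infty_c$ the left side is continuous in $t$, so the last assertion follows by a continuity argument.
\end{proof}

\begin{proposition}\label{prop:WP}
Solutions are unique, and data in $\calD\cap L^p$ with $p<\infty$ have global solutions. Moreover, let $\tilde\omega_0\in L^\infty_c$ and $T>0$. Every $\omega_0$ sufficiently close to $\tilde\omega_0$ in $\calD$ has a solution on $[0,T]$, and
\begin{equation}\label{eq:M-cont}
\calM[\omega(t)]\le9\calM[\tilde\omega(t)]+\pi\nrm{\omega_0-\tilde\omega_0}_{L^\infty},\qquad 0\le t\le T.
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{eq:stab}. For existence, let $\omega^n$ be the solutions with data $\omega_0\mathbf 1_{\{|x|\le n\}}$. These data converge to $\omega_0$ in $\calD$. The $\omega^n$ are bounded in $\calD$ on $[0,T]$, uniformly for large $n$. In the first case this follows from $D[\omega]\le C\nrm{\omega}_{L^p}$, and in the second from Lemma \ref{lem:stab}. By \eqref{eq:stab} their flows converge in the weighted norm to some $\Phi$. The inverse flows are locally equicontinuous by Lemma \ref{lem:vel}, so $\Phi(t,\cdot)$ is an area-preserving homeomorphism. By \eqref{eq:u-diff}, $\Phi$ is the flow of $u[\omega_0\circ\Phi^{-1}]$.

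For $\omega_0$ close to $\tilde\omega_0$, we have $|\Phi-\tilde\Phi|\le1$ on $\supp\tilde\omega_0$. A disk of radius $2$ is covered by nine unit disks, so $\calM[\tilde\omega_0\circ\Phi^{-1}]\le9\calM[\tilde\omega]$. This gives \eqref{eq:M-cont}.
\end{proof}

\subsection{The half-plane and Lamb dipoles}\label{subsec:Lamb}
Put $\bar y=(y_1,-y_2)$ and
\[
\bfK(x,y)=K(x-y)-K(x-\bar y),\qquad \bfG(x,y)=\frac1{4\pi}\log\Big(1+\frac{4x_2y_2}{|x-y|^2}\Big).
\]
For $\omega\in L^q\cap L^\infty(\R^2_+)$ with $q<2$, the velocity in the frame at rest at infinity is $v[\omega]=\int_{\R^2_+}\bfK(\cdot,y)\omega(y)\,dy$. It differs from $u[\omega]$ by a constant horizontal vector. From \eqref{eq:K-id} and the formula $\bfK_2=\frac{x_1-y_1}{2\pi}(|x-y|^{-2}-|x-\bar y|^{-2})$, we get
\begin{equation}\label{eq:bfK}
|\bfK(x,y)|=\frac{y_2}{\pi|x-y||x-\bar y|},\qquad \bfK_2(x,y)=-\bfK_2(y,x),\qquad |x_1-y_1||\bfK_2(x,y)|\le1 .
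\end{equation}
For $\omega\in L^\infty_c$ we set $\psi[\omega]=\int\bfG(\cdot,y)\omega(y)\,dy$, so that $v[\omega]=(\partial_2\psi,-\partial_1\psi)$. The impulse and the energy are
\[
\mu[\omega]=\int_{\R^2_+}x_2\,\omega\,dx,\qquad E[\omega]=\frac12\int_{\R^2_+}\psi[\omega]\,\omega\,dx .
\]

Let $c_L$ be the first positive zero of the Bessel function $J_1$. In polar coordinates, the normalized Lamb dipole is
\[
\omega_{Lamb}=-\frac{2c_L}{J_0(c_L)}J_1(c_Lr)\sin\theta\;\mathbf 1_{\{r\le1\}} .
\]
It is nonnegative and Lipschitz on $\R^2_+$, and it travels with velocity $\bfe_1$. Its stream function is $x_2/|x|^2$ for $|x|\ge1$. A \emph{Lamb dipole} is a function $A\omega_{Lamb}(\cdot/R)$ with $A,R>0$. If it has $L^2$ norm $\kappa$ and impulse $\mu$, then its speed is $C_L\kappa$ and its energy is $C_L\kappa\mu$, where $C_L=1/(\sqrt\pi c_L)$. We use the following variational principle of Abe--Choi--Jeong \cite[Theorems 1.4 and 2.5]{ACJ}; see also \cite{AC,AJY}.

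\begin{theorem}\label{thm:var}
Every $0\le h\in L_c^\infty(\R^2_+)$ satisfies $E[h]\le C_L\nrm{h}_{L^2}\mu[h]$. Let $\bar\omega$ be a Lamb dipole, and let $0\le h_n\in L^\infty_c(\R^2_+)$. If the $L^2$ norm, impulse and energy of $h_n$ converge to those of $\bar\omega$, then
\[
\inf_{\tau\in\R}\nrm{h_n-\bar\omega(\cdot-\tau\bfe_1)}_{L^2}\to0 .
\]
\end{theorem}

\section{Stirring by a Large Weak Vortex}\label{sec:stir}

Let $\zeta_0\in L^\infty_c(\R^2)$. The only information we use about a rearrangement $\zeta$ of $\zeta_0$ in this section is the standard bound
\begin{equation}\label{eq:U}
\nrm{u[\zeta]}_{L^\infty}\le U:=C\nrm{\zeta_0}_{L^1}^{1/2}\nrm{\zeta_0}_{L^\infty}^{1/2}.
\end{equation}

\begin{lemma}[Stirring lemma]\label{lem:stir}
Let $\Theta$ be a solution on $[0,T]$ with $\Theta_0\in L^\infty_c$ and $0\notin\supp\Theta_0$, and put $A(s)=\nabla u[\Theta(s)](0)$. Given $\zeta_0\in L_c^\infty$ and $\varepsilon>0$, there is $\rho>0$ with the following property. Suppose that
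\[
\supp\Theta_0'\subset\supp\Theta_0,\qquad\nrm{\Theta'_0-\Theta_0}_{L^\infty}\le\rho,\qquad 0<\eta\le1,\qquad \eta L\ge1/\rho .
\]
Let $\omega$ be the solution with data $\zeta_0+\eta\Theta_0'(\cdot/L)$, let $\Phi$ be its flow, and put
\[
\zeta(t)=\zeta_0\circ\Phi(t,\cdot)^{-1},\qquad w(t)=u[\omega(t)-\zeta(t)].
\]
Then there is a disk $B$ centered at the origin such that, for $0\le t\le T/\eta$,
\[
\supp\zeta(t)\subset B\qquad\text{and}\qquad|\nabla w(t,x)-\eta A(\eta t)|\le\varepsilon\eta\quad\text{for }x\in B .
\]
\end{lemma}

\begin{proof}
Put $\Psi'(s,a)=L^{-1}\Phi(s/\eta,La)$ and $\Theta'(s)=\Theta_0'\circ\Psi'(s,\cdot)^{-1}$. By scaling,
\[
w(t,x)=\eta L\,u[\Theta'(\eta t)](x/L),
\]
and $\Psi'$ is the flow of $u[\Theta']+b$, where $b(s,x)=(\eta L)^{-1}u[\zeta(s/\eta)](Lx)$. By \eqref{eq:U}, $|b|\le U\rho$. Lemma \ref{lem:stab} shows that, as $\rho\to0$, $\Psi'$ converges to the flow $\Psi$ of $\Theta$, uniformly on compact subsets of $[0,T]\times\R^2$.

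There is $r_0>0$ such that $|\Psi(s,a)|\ge3r_0$ for $a\in\supp\Theta_0$ and $s\le T$. Choose $r\le r_0$ so that $|\nabla u[\Theta(s)](x)-A(s)|\le\varepsilon/2$ for $|x|\le r$. For such $x$ and small $\rho$, the integral
\[
\nabla u[\Theta'(s)](x)=\int\nabla K\big(x-\Psi'(s,a)\big)\Theta_0'(a)\,da
\]
is nonsingular and lies within $\varepsilon/2$ of $\nabla u[\Theta(s)](x)$. Finally, $\Psi(s,0)=0$ and $L\ge1/\rho$. Hence $\Psi'(s,L^{-1}\supp\zeta_0)\subset\{|x|\le r\}$ for small $\rho$. We take $B=\{|x|\le rL\}$.
\end{proof}

\section{Flattening Against the Wall}\label{sec:wall}

\begin{proposition}\label{prop:flatten}
Let $0\le\zeta_0\in L_c^\infty(\R^2_+)$, $\varepsilon>0$ and $n\ge1$. There are $0\le\theta\in C_c^\infty(\{x_2>0\})$ and $\tau>0$ such that, for all large $L$, the solution with data $\zeta_0+L^{-1}\theta(\cdot/L)$ satisfies
\[
\calM[\omega(t)]\le\varepsilon\qquad\text{for}\quad\tau L\le t\le n\tau L .
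\]
\end{proposition}

\begin{proof}
Let $\Lambda>1$ be a large number, to be fixed at the end.

\medskip\noindent\underline{Step 1. The stirring vortex.}
Take $\Theta_0=\omega_{Lamb}(\cdot-\xi_0\bfe_1)$, where $\xi_0>1$ satisfies $1-\xi_0^{-2}=1/(2\Lambda)$. Outside the unit disk, the wall velocity of $\omega_{Lamb}$ is $x_1^{-2}$. Hence the distance $\xi(s)$ from the particle starting at the origin to the center of the dipole solves $\dot\xi=1-\xi^{-2}$, and
\[
A(s)=a(s)\diag(1,-1),\qquad a=2\xi^{-3}.
\]
We compute
\[
J(s):=\exp\int_0^sa=\frac{1-\xi(s)^{-2}}{1-\xi_0^{-2}}.
\]
Since $\xi(s)$ increases to infinity, $J$ increases to $2\Lambda$. Fix $s_0$ with $J(s_0)\ge\Lambda$.

Apply Lemma \ref{lem:stir} to the odd extensions, with $T=ns_0$ and with $1/T$ in place of $\varepsilon$, and let $\rho$ be the resulting number. The function $\Theta_0$ is continuous and vanishes on the boundary of its half-disk. So we may take $\Theta'_0$ smooth, nonnegative and supported in the open half-disk. Set
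\[
\theta=\Theta_0'/\rho,\qquad\eta=1/(\rho L),\qquad\tau=\rho s_0 .
\]

\medskip\noindent\underline{Step 2. Decay of the impulse.}
The field $w$ is tangent to the wall. Integrating $\partial_2w_2$ vertically inside $B$, we obtain
\[
w_2(t,x)\le\eta\big(T^{-1}-a(\eta t)\big)x_2\qquad\text{on }\supp\zeta(t)\cap\R^2_+ .
\]
The antisymmetry of $\bfK_2$ gives $\int_{\R^2_+}u_2[\zeta]\,\zeta\,dx=0$. Since $\zeta\ge0$ on $\R^2_+$, it follows that
\[
\frac{d}{dt}\mu[\zeta]=\int_{\R^2_+}w_2\,\zeta\,dx\le\eta\big(T^{-1}-a(\eta t)\big)\mu[\zeta].
\]
Therefore $\mu[\zeta(t)]\le e\mu[\zeta_0]/J(\eta t)\le e\mu[\zeta_0]/\Lambda$ for $s_0\le\eta t\le ns_0$, that is, for $\tau L\le t\le n\tau L$.

\medskip\noindent\underline{Step 3. Conclusion.}
Splitting a unit disk at $|x_2|=h$ gives $\calM[\zeta]\le4h\nrm{\zeta_0}_{L^\infty}+2\mu[\zeta]/h$. Optimizing in $h$, we get on the same time interval
\[
\calM[\omega(t)]\le C\big(\nrm{\zeta_0}_{L^\infty}\mu[\zeta_0]/\Lambda\big)^{1/2}+\pi L^{-1}\nrm{\theta}_{L^\infty}.
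\]
We choose first $\Lambda$ and then $L$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\mathcal O_n$ be the interior in $X_+$ of the set of data for which there is $t_n\ge n$ with $\calM[\omega(t)]\le1/n$ on $[t_n,nt_n]$. Since $X_+$ is a complete metric space, it suffices to show that each $\mathcal O_n$ is dense.

Let $\zeta_0\in X_+$ be smooth and compactly supported, and apply Proposition \ref{prop:flatten} with $\varepsilon=1/(10n)$. By \eqref{eq:M-cont}, $\zeta_0+L^{-1}\theta(\cdot/L)$ belongs to $\mathcal O_n$ for all large $L$. For each finite $j$ and $L\ge1$,
\[
\nrm{L^{-1}\theta(\cdot/L)}_{W^{j,p}}\le C_{j,\theta}L^{2/p-1},\qquad\nrm{L^{-1}\theta(\cdot/L)}_{C^j_\alpha}\le C_{j,\theta}L^{\alpha-1}.
\]
As $p>2$ and $\alpha<1$, the perturbation tends to zero in $X$. Hence $\zeta_0$ lies in the closure of $\mathcal O_n$.
\end{proof}

\section{Mixing Without a Wall}\label{sec:plane}

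Call a vorticity \emph{odd-odd} if it is odd in both variables. This symmetry is preserved by \eqref{eq:Euler}. For an odd-odd $\vartheta\in L^\infty_c$, put
\[
Q(y)=\frac{y_1y_2}{\pi|y|^4},\qquad S[\vartheta](r)=\int_{|y|>r}Q(y)\vartheta(y)\,dy .
\]
We have the following form of the key lemma of \cite{KS}:
\begin{equation}\label{eq:key}
\big|u[\vartheta](x)-S[\vartheta](|x|)\,(x_1,-x_2)\big|\le C\nrm{\vartheta}_{L^\infty}|x| .
\end{equation}
Indeed, the region $|y|\le2|x|$ contributes $O(\nrm\vartheta_{L^\infty}|x|)$ to both terms. For $|y|>2|x|$, we have $K(x-y)-K(-y)=\nabla K(-y)x+O(|x|^2|y|^{-3})$. The diagonal of $\nabla K(-y)$ is $(Q,-Q)$, and the other entries are even in $y_1$ and integrate to zero. For the same reason, $\nabla u[\vartheta](0)=S[\vartheta](0)\diag(1,-1)$ if $\vartheta$ vanishes near the origin.

\subsection{The leading order model}
Fix a nonzero smooth odd-odd function $\Omega$ on the unit circle that vanishes near the axes and satisfies $Q\Omega\ge0$. Let $H_\lambda=\diag(e^\lambda,e^{-\lambda})$ and
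\[
\mathsf s(\lambda)=\int_{|z|=1}Q(H_\lambda z)\,\Omega(z)\,dz .
\]
We normalize $\Omega$ so that $\mathsf s(0)=1$. There is $c_0>0$ such that
\begin{equation}\label{eq:H-lower}
|H_\lambda z|\ge c_0e^{|\lambda|}\qquad\text{for }z\in\supp\Omega .
\end{equation}
We have $Q(H_\lambda z)=z_1z_2/(\pi|H_\lambda z|^4)$ and $\big|\partial_\lambda\log|H_\lambda z|\big|\le1$. Hence $\mathsf s$ is positive and bounded, and $|\mathsf s'|\le4\mathsf s$. By Picard iteration, there is a unique smooth $\lambda(t,\sigma)\ge0$, defined for $t,\sigma\ge0$, such that
\begin{equation}\label{eq:model}
\partial_t\lambda(t,\sigma)=\Sigma(t,\sigma):=\int_0^\sigma\mathsf s(\lambda(t,\sigma'))\,d\sigma',\qquad\lambda(0,\sigma)=0 .
\end{equation}
Here $\sigma$ will count the scales from the outside in. Each scale is strained by all the larger ones.

\begin{lemma}\label{lem:Riccati}
We have $e^{2\lambda(t,\sigma)}\ge1+2\sigma t$.
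\end{lemma}

\begin{proof}
Since $\partial_\sigma\Sigma=\mathsf s(\lambda)$ and $\Sigma\ge0$,
\[
\partial_t\Sigma=\int_0^\sigma\mathsf s'(\lambda)\,\Sigma\,d\sigma'\ge-4\int_0^\sigma\Sigma\,\partial_\sigma\Sigma\,d\sigma'=-2\Sigma^2 .
\]
As $\Sigma(0,\sigma)=\sigma$, this gives $\Sigma\ge\sigma/(1+2\sigma t)$. Now integrate in $t$.
\end{proof}

\subsection{A strain that flattens its own source}

\begin{lemma}\label{lem:strain}
For each $T\ge2$ there is a smooth, compactly supported, odd-odd solution $\vartheta$ on $[0,T]$ that vanishes near the origin and has the following properties. With $S(t)=S[\vartheta(t)](0)$ and a constant $C$ independent of $T$,
\[
\nrm{\vartheta(T)}_{L^\infty}+\int\frac{|\vartheta(T,y)|}{|y|^2}\,dy\le\frac{C\log T}{T},\qquad
\exp\int_0^tS\ge\frac12(1+2T^3t)^{1/2}\quad\text{for }0\le t\le T .
\]
\end{lemma}

\begin{proof}
For small $\iota>0$, let $R=\exp(T^3/\iota)$ and
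\[
\vartheta_0(a)=\iota\,\Omega(a/|a|)\,\chi(|a|),\qquad\sigma(a)=\iota\log(R/|a|).
\]
Here $\chi\in C_c^\infty((1,R))$, $0\le\chi\le1$, and $\chi=1$ on $[2,R/2]$. On $\supp\vartheta_0$ we have $0\le\sigma(a)\le T^3$. Let $\Phi$ be the flow of the solution $\vartheta$, and set
\[
\Phi_*(t,a)=H_{\lambda(t,\sigma(a))}\,a,\qquad d(t)=\sup_{a\in\supp\vartheta_0}\frac{|\Phi(t,a)-\Phi_*(t,a)|}{|a|}.
\]
Below, $C_T$ denotes constants that depend on $T$ but not on $\iota$. Note that $\lambda$, $\Sigma$ and $\int|\vartheta_0|/|a|^2$ are bounded by $C_T$. We claim that $d\le C_T\iota$ on $[0,T]$ when $\iota$ is small.

As long as $d\le c_0/2$, \eqref{eq:H-lower} gives
\begin{equation}\label{eq:Phi-size}
\tfrac12c_0e^{\lambda(t,\sigma(a))}|a|\le|\Phi(t,a)|\le C_T|a|\qquad\text{for }a\in\supp\vartheta_0 .
\end{equation}
For such $a$, we write
\[
S[\vartheta(t)](|\Phi(t,a)|)=\int_{|\Phi(t,b)|>|\Phi(t,a)|}Q(\Phi(t,b))\,\vartheta_0(b)\,db
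\]
and make three changes on the right.
\begin{itemize}
\item We replace the domain by $\{|b|>|a|\}$. By \eqref{eq:Phi-size} this only affects $b$ with $|b|$ comparable to $|a|$, so the error is at most $C_T\iota$.
\item We replace $\Phi(t,b)$ by $\Phi_*(t,b)$. The error is at most $C_Td\int|\vartheta_0|/|b|^2\le C_Td$.
\item We replace $\chi$ by $\mathbf 1_{[1,R]}$. The error is at most $C_T\iota$.
\end{itemize}
In polar coordinates, the resulting integral is
\[
\iota\int_{|a|}^R\mathsf s\big(\lambda(t,\iota\log(R/r))\big)\frac{dr}r=\Sigma(t,\sigma(a)).
\]
The last two changes, applied to the integral over the whole plane, also give
\begin{equation}\label{eq:S-origin}
|S(t)-\Sigma(t,T^3)|\le C_T(d+\iota).
\end{equation}
By \eqref{eq:model}, $\partial_t\Phi_*=\Sigma\diag(1,-1)\Phi_*$. Comparing this with \eqref{eq:key}, we find $|\partial_t(\Phi-\Phi_*)|\le C_T(d+\iota)|a|$. Gronwall's inequality and a continuity argument prove the claim.

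For small $\iota$, the lower bound on $\int_0^tS$ now follows from \eqref{eq:S-origin} and Lemma \ref{lem:Riccati}. By the first inequality in \eqref{eq:Phi-size} and the same lemma,
\[
\int\frac{|\vartheta(T,y)|}{|y|^2}\,dy=\int\frac{|\vartheta_0(a)|}{|\Phi(T,a)|^2}\,da\le C\int_0^{T^3}\frac{d\sigma}{1+2\sigma T}\le\frac{C\log T}T,
\]
where $C$ depends only on $\Omega$. Finally, $\nrm{\vartheta(T)}_{L^\infty}\le C\iota$, and we may take $\iota\le1/T$.
\end{proof}

\subsection{Running the strain backward}

\begin{proposition}\label{prop:shred}
Let $\zeta_0\in L_c^\infty(\R^2)$ and $\varepsilon>0$. There are $T\ge1/\varepsilon$ and $\theta\in C_c^\infty(\R^2\setminus\{0\})$ with
\[
\nrm{\theta}_{L^\infty}+\int\frac{|\theta(y)|}{|y|^2}\,dy\le\varepsilon
\]
such that, for all large $L$, the solution with data $\zeta_0+\theta(\cdot/L)$ satisfies $\calM[\omega(T)]\le\varepsilon$.
\end{proposition}

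\begin{proof}
Let $T$ be large, and take $\vartheta$ and $S$ from Lemma \ref{lem:strain}. Then $\Theta(t)=-\vartheta(T-t)$ is a solution, with $A(t)=S(T-t)\diag(-1,1)$. Put $\theta=\Theta(0)$. Let $\supp\zeta_0\subset\{|x|\le R_0\}$ with $R_0\ge1$, and set
\[
R_1=(R_0+UT)\exp\big(T(1+\sup|A|)\big).
\]
Apply Lemma \ref{lem:stir} with $\Theta_0'=\theta$, $\eta=1$, and $1/R_1$ in place of $\varepsilon$.

Let $x(t)$ be a trajectory starting in $\supp\zeta_0$. Since $w(t,0)=0$, we have
\[
|\dot x-A(t)x|\le U+|x|/R_1 .
\]
By Gronwall's inequality, $|x(t)|\le R_1$. Thus $|\dot x_1+S(T-t)x_1|\le U+1$, and
\begin{align*}
|x_1(T)|&\le R_0\,e^{-\int_0^TS}+(U+1)\int_0^Te^{-\int_0^tS}\,dt\\
&\le\frac{2R_0}{(1+2T^4)^{1/2}}+2(U+1)\int_0^T\frac{dt}{(1+2T^3t)^{1/2}}\le\frac{C(R_0+U+1)}{T}.
\end{align*}
So $\zeta(T)$ is supported in a strip of width $O(1/T)$, and
\[
\calM[\omega(T)]\le\frac{C(R_0+U+1)\nrm{\zeta_0}_{L^\infty}}{T}+\frac{C\log T}{T}.
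\]
It remains to choose $T$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\mathcal O_n$ be the interior in $Y^k$ of the set of data whose solution exists up to some time $T\ge n$ and satisfies $\calM[\omega(T)]\le1/n$. Let $\zeta_0\in C_c^\infty$ and $\varepsilon\le1/(10n)$. By Propositions \ref{prop:shred} and \ref{prop:WP}, $\zeta_0+\theta(\cdot/L)\in\mathcal O_n$ for all large $L$. Moreover,
\[
\nrm{\theta(\cdot/L)}_\calD\le\varepsilon,\qquad\nrm{\nabla^j(\theta(\cdot/L))}_{L^\infty}=L^{-j}\nrm{\nabla^j\theta}_{L^\infty}.
\]
Taking $\varepsilon$ small and then $L$ large, we see that $\mathcal O_n$ is dense. By the Baire theorem and uniqueness, $\bigcap_n\mathcal O_n$ has the required properties.
\end{proof}

\section{Stability Above the Threshold}\label{sec:stability}

We now prove Theorem \ref{thm:C}. Integrals are over $\R^2_+$ unless stated otherwise, and constants $C$ depend only on $\alpha$ and $\bar\omega_1,\dots,\bar\omega_N$. Let $\kappa_i$ and $\mu_i$ be the $L^2$ norm and the impulse of $\bar\omega_i$, so that $V_i=C_L\kappa_i$ and $E[\bar\omega_i]=V_i\mu_i$.

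Fix $1<\beta<\min\{\alpha,2\}$ and put $q=2/\beta\in(1,2)$. Since $\alpha q>2$, the data belong to $\calD\cap L^q$, and the solution is global. We work in the frame where it is transported by $v=v[\omega]$, and denote the flow of $v$ by $\Phi$.

\subsection{Decompositions and bootstrap assumption}
Put $\ell_0=D_0/10$. After a translation, which changes $\delta$ by a factor depending on $\bar\bfp$, we may assume that $\bar p_N=10\ell_0$. We take $\varepsilon$ small, then $\ell_0$ large, and then $\delta$ small. Set $\bar p_{N+1}=V_{N+1}=0$ and
\[
c=\frac1{10}\min_{1\le i\le N}(V_i-V_{i+1}),\qquad\ell(t)=\ell_0+ct,\qquad P_i(t)=\bar p_i+V_it .
\]
Then $P_i-P_{i+1}\ge10\ell$ for $1\le i\le N$. We assume that for each $t\in[0,T]$ there is $\bfp(t)$, with $\bfp(0)=\bar\bfp$, such that
\begin{equation}\label{eq:B}\tag{B}
\nrm{\omega(t)-\bar\omega_{\bfp(t)}}_{L^2}\le\varepsilon,\qquad|p_i(t)-P_i(t)|\le\ell(t),\quad1\le i\le N .
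\end{equation}
We shall recover \eqref{eq:B} with both bounds halved. The two small parameters are
\[
\nu=\varepsilon^{\beta-1}+\ell_0^{-1},\qquad\eta=\delta+\ell_0^{1-\beta}\log\ell_0 .
\]

\subsubsection{Lagrangian decomposition: admitted part and background}
Let $\sigma=(|v|-c)_+$, and define $g$ and $f$ by
\[
g(t,\Phi(t,a))=(\omega_0-\bar\omega_{\bar\bfp})_+(a)\,\exp\Big(-\int_0^t\sigma(s,\Phi(s,a))\,ds\Big),\qquad f=\omega-g .
\]
Then $0\le f,g\le\omega$, and
\begin{equation}\label{eq:f}
\partial_tf+v\cdot\nabla f=\sigma g,\qquad f(0)=\min\{\omega_0,\bar\omega_{\bar\bfp}\}.
\end{equation}

\subsubsection{Eulerian decomposition: smooth borders}
Fix a smooth nondecreasing $\phi$ with $\phi=0$ on $(-\infty,0]$ and $\phi=1$ on $[1,\infty)$. Put $\chi_0=0$ and, for $1\le i\le N$,
\[
\chi_i=\phi\Big(\frac{x_1-P_i}{\ell}+4\Big),\qquad\varphi_i=\chi_i-\chi_{i-1},\qquad h_i=\varphi_if,\qquad\chi_*=\phi\Big(\frac{x_1}\ell-4\Big).
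\]
Each $h_i$ is nonnegative and supported in $\{x_1\ge6\ell\}$.

\subsection{Consequences of the bootstrap assumption}
Write $I[\rho](x)=\int|\rho(y)||x-y|^{-1}dy$.

\begin{lemma}\label{lem:borders}
Let $0\le\rho\le\omega(t)$. The functions $I[\rho]$, $|v[\rho]|$ and, if $\rho\in L_c^\infty$, $\psi[\rho]/x_2$ are bounded by $C$ everywhere. They are bounded by $C\nu$ on the supports of $\partial_1\chi_i$ and $\partial_1\chi_*$. Moreover, $f(t)\in L^\infty_c$ and
\begin{equation}\label{eq:g-bounds}
g\le C\ell^{-\alpha}\ \text{ on }\{|x|\ge2\ell\},\qquad\int(1+x_2)\,\sigma g\,dx\le C\ell^{-\alpha},\qquad\nrm{f}_{L^1}\le C .
\end{equation}
\end{lemma}

\begin{proof}
The function $\omega-\bar\omega_\bfp$ is bounded in $L^q\cap L^\infty$ and has $L^2$ norm at most $\varepsilon$. Splitting the integral at $|x-y|=\varepsilon$ and $|x-y|=1/\varepsilon$, we get
\begin{equation}\label{eq:I-small}
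I[\omega-\bar\omega_\bfp]\le C\big(\varepsilon+\varepsilon|\log\varepsilon|^{1/2}+\varepsilon^{\beta-1}\big)\le C\varepsilon^{\beta-1}.
\end{equation}
Hence $I[\omega](x)\le C\varepsilon^{\beta-1}+C\sum_i\jb{x-p_i\bfe_1}^{-1}$. By \eqref{eq:bfK}, $|v[\rho]|\le I[\rho]\le I[\omega]$. Also, $\psi[\rho]/x_2$ is a vertical average of $v_1[\rho]$. On the supports in question, $|x_1-p_j|\ge\ell$ for all $j$. This proves the first two assertions. It also shows that $\sigma$ is bounded and vanishes outside the disks $|x-p_i\bfe_1|\le C$. Since $v$ is bounded, \eqref{eq:f} shows that $f(t)$ has compact support.

Let $x=\Phi(t,a)$ and $\Gamma=\int_0^t\sigma(s,\Phi(s,a))\,ds$. Since $|v|\le c+\sigma$, we have $|x-a|\le ct+\Gamma$. If $|x|\ge2\ell$, then $|a|+\Gamma\ge\ell$, so
\[
g(t,x)\le\jb a^{-\alpha}e^{-\Gamma}\le C\ell^{-\alpha}.
\]
The second bound in \eqref{eq:g-bounds} follows because $p_i\ge9\ell$. The third follows by integrating \eqref{eq:f}, as $\alpha>1$.
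\end{proof}

Define $a_i=-(\partial_t+v\cdot\nabla)\chi_i$. Since $V_i\ge10c$, Lemma \ref{lem:borders} gives, for small $\nu$,
\begin{equation}\label{eq:a}
a_i=\Big(V_i+c\,\frac{x_1-P_i}{\ell}-v_1\Big)\partial_1\chi_i\ge5c\,\partial_1\chi_i\ge0 .
\end{equation}
In the same way, $(\partial_t+v\cdot\nabla)\chi_*\le0$.

\begin{lemma}\label{lem:background}
On $\{x_1\ge4\ell\}$ we have $v[g]=w^\flat+w^\sharp$, where $w^\flat$ is tangent to the wall and
\[
|\nabla w^\flat|+|w^\sharp|\le C\ell^{-\beta}.
\]
Moreover, $\mu[\chi_*f]\le C\log\ell$.
\end{lemma}

\begin{proof}
Extend $g$ oddly, and let $\varrho$ be a radial mollifier supported in the unit disk. Put $w^\flat=(K*\varrho)*g$. The kernel $K-K*\varrho$ is integrable and supported in the unit disk, so $|w^\sharp|\le C\ell^{-\alpha}$ by \eqref{eq:g-bounds}. Next, $|\nabla(K*\varrho)(z)|\le C\jb z^{-2}$. We use \eqref{eq:g-bounds} for $|z|\le\ell$ and H\"older's inequality for $|z|>\ell$, and obtain
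\[
|\nabla w^\flat|\le C\ell^{-\alpha}\log\ell+C\nrm{g}_{L^q}\ell^{-2/q}\le C\ell^{-\beta}.
\]
In particular, $|v_2[g]|\le C\ell^{-\beta}(1+x_2)$ on the support of $\chi_*$. By \eqref{eq:bfK},
\[
\int\chi_*f\,v_2[f]\,dx=\frac12\iint\big(\chi_*(x)-\chi_*(y)\big)\bfK_2(x,y)f(x)f(y)\,dxdy\le\frac C\ell .
\]
Using \eqref{eq:f} and \eqref{eq:g-bounds}, we conclude that
\[
\frac d{dt}\mu[\chi_*f]\le C\ell^{-1}+C\ell^{-\beta}\big(1+\mu[\chi_*f]\big).
\]
Since $\ell^{-\beta}$ is integrable in time, Gronwall's inequality finishes the proof.
\end{proof}

Let $F_i(t)=\int_0^t\int a_ix_2f\,dx\,ds\ge0$ be the impulse that has crossed the $i$-th border, with $F_0=0$.

\begin{lemma}[Impulse and energy change]\label{lem:flux}
For $1\le i\le N$ and $t\in[0,T]$,
\[
\big|\mu[h_i]-\mu_i+F_i-F_{i-1}\big|+\big|E[h_i]-V_i\mu_i\big|\le C\nu(F_i+F_{i-1})+C\eta .
\]
\end{lemma}

\begin{proof}
Write $h=h_i$, $\varphi=\varphi_i$ and $\psi=\psi[h]$. We have $\partial_th+v\cdot\nabla h=(a_{i-1}-a_i)f+\varphi\sigma g$. Hence
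\begin{align*}
\frac d{dt}\big(\mu[h]+F_i-F_{i-1}\big)&=\int x_2\varphi\sigma g+\int hv_2,\\
\frac d{dt}E[h]&=\int\psi(a_{i-1}-a_i)f+\int\psi\varphi\sigma g+\int h\,v\cdot\nabla\psi .
\end{align*}
By Lemma \ref{lem:borders}, the terms containing $\sigma g$ are $O(\ell^{-\alpha})$. The first term in the energy identity is at most $C\nu(\dot F_i+\dot F_{i-1})$ in absolute value.

It remains to estimate the last term on each line. Let $f'=f\mathbf 1_{\{x_1\ge5\ell\}}$. Then $h=\varphi f'$, and $\mu[f']\le C\log\ell$ by Lemma \ref{lem:background}. On $\{x_1\ge6\ell\}$ we decompose
\[
v=v[f']+w+w^\sharp,\qquad w=w^\flat+v[f-f'].
\]

\medskip\noindent\textbf{The external field.}
Since $\nrm h_{L^1}$ and $|\nabla\psi|$ are bounded, $w^\sharp$ contributes $O(\ell^{-\beta})$. The field $w$ is tangent to the wall. Its Lipschitz constant on $\{x_1\ge6\ell\}$ is $\Lambda\le C\ell^{-\beta}$, because $|\nabla v[f-f']|\le C\ell^{-2}$ there. Thus $|\int hw_2|\le\Lambda\mu[h]$.

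When $x$ and $y$ are moved by $w$, the logarithm of $z=4x_2y_2/|x-y|^2$ changes at a rate of at most $4\Lambda$. Since $z/(1+z)\le\log(1+z)$, this means that
\[
|w(x)\cdot\nabla_x\bfG+w(y)\cdot\nabla_y\bfG|\le4\Lambda\bfG .
\]
Symmetrizing in $x$ and $y$ gives $|\int h\,w\cdot\nabla\psi|\le4\Lambda E[h]$. By Theorem \ref{thm:var}, $E[h]\le C\mu[h]\le C\log\ell$. So both contributions of $w$ are $O(\ell^{-\beta}\log\ell)$.

\medskip\noindent\textbf{The commutator.}
Let $k=v[\varphi f']-\varphi\,v[f']$, so that $h\,v[f']=f'(v[h]-k)$. As $v[h]\cdot\nabla\psi=0$, we have
\[
\int h\,v[f']\cdot\nabla\psi=-\int f'k\cdot\nabla\psi .
\]
The antisymmetry of $\bfK_2$ gives $\int f'v_2[h]=-\int hv_2[f']$, and hence $\int hv_2[f']=-\frac12\int f'k_2$. Both integrals are therefore bounded by $C\int f'|k|$. By Taylor's formula,
\[
|\varphi(x)-\varphi(y)|\le|\partial_1\varphi(y)||x-y|+C\ell^{-2}|x-y|^2 .
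\]
Using \eqref{eq:bfK}, and then Lemma \ref{lem:borders} and \eqref{eq:a}, we obtain
\begin{align*}
\int f'|k|&\le\iint\frac{|\varphi(x)-\varphi(y)|}{|x-y|^2}\,y_2f'(x)f'(y)\,dxdy\\
&\le\int|\partial_1\varphi(y)|\,I[f](y)\,y_2f(y)\,dy+C\ell^{-2}\nrm{f}_{L^1}\mu[f']\\
&\le C\nu(\dot F_i+\dot F_{i-1})+C\ell^{-2}\log\ell .
\end{align*}

Finally, $h_i(0)$ differs from $\bar\omega_i(\cdot-\bar p_i\bfe_1)$ by at most $\delta$, and only on the support of that dipole. So its impulse and energy are within $C\delta$ of $\mu_i$ and $V_i\mu_i$. Integrating in time proves the lemma.
\end{proof}

\begin{lemma}[Shift estimate]\label{lem:shift}
We have $|p_i(t)-P_i(t)|\le\varepsilon_1(1+t)$ on $[0,T]$, where $\varepsilon_1$ depends only on $\nu$, $\alpha$ and the dipoles, and $\varepsilon_1\to0$ as $\nu\to0$.
\end{lemma}

\begin{proof}
For $s\le t\le\min\{s+1,T\}$, we use the Lipschitz test function
\[
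\Xi(t)=\bar\omega_i\big(\cdot-(p_i(s)+V_i(t-s))\bfe_1\big),\qquad\frac d{dt}\int\Xi\,\omega=\int\omega\,(v-V_i\bfe_1)\cdot\nabla\Xi .
\]
The last integral vanishes if $\omega$ and $v$ are replaced by any translate of $\bar\omega_i$ and its velocity. On the support of $\Xi(t)$, the function $\omega(t)$ is within $\varepsilon$ of $\bar\omega_i(\cdot-p_i(t)\bfe_1)$ in $L^2$. By \eqref{eq:I-small} and the separation of the dipoles, the two velocities differ there by $O(\nu)$. So the derivative is $O(\nu)$, and
\[
\int\bar\omega_i(x)\,\bar\omega_i(x-z\bfe_1)\,dx=\kappa_i^2+O(\nu),\qquad z=p_i(t)-p_i(s)-V_i(t-s).
\]
The left side is a continuous, compactly supported function of $z$ that equals $\kappa_i^2$ only at $z=0$. Hence $|z|\le\varepsilon_1$ with $\varepsilon_1\to0$ as $\nu\to0$. We sum over time intervals of length at most one.
\end{proof}

\subsection{Closing the bootstrap assumption}

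\begin{proof}[Proof of Theorem \ref{thm:C}]
By \eqref{eq:a}, $\int\chi_i\omega^2$ is nonincreasing in time. Since $\sum_{j\le i}h_j^2\le\chi_i\omega^2$, we get
\begin{equation}\label{eq:enstrophy}
\sum_{j\le i}\nrm{h_j}_{L^2}^2\le\sum_{j\le i}\kappa_j^2+C\delta .
\end{equation}
We show by induction on $i$ that
\begin{equation}\label{eq:induction}
F_i+\big|\nrm{h_i}_{L^2}-\kappa_i\big|+|\mu[h_i]-\mu_i|+|E[h_i]-V_i\mu_i|\le C\eta .
\end{equation}
Assume \eqref{eq:induction} for all smaller indices. Then $F_{i-1}\le C\eta$, and \eqref{eq:enstrophy} gives $\nrm{h_i}_{L^2}\le\kappa_i+C\eta$. For small $\nu$, Lemma \ref{lem:flux} and Theorem \ref{thm:var} yield
\[
V_i\mu_i-C\nu F_i-C\eta\le E[h_i]\le(V_i+C\eta)\,\mu[h_i]\le V_i\mu_i-\tfrac12V_iF_i+C\eta .
\]
Hence $F_i\le C\eta$. Lemma \ref{lem:flux} now gives the bounds on $\mu[h_i]$ and $E[h_i]$. Finally, $\nrm{h_i}_{L^2}\ge E[h_i]/(C_L\mu[h_i])\ge\kappa_i-C\eta$. This proves \eqref{eq:induction}.

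Take $\eta$ small in terms of $\varepsilon$. By \eqref{eq:induction} and Theorem \ref{thm:var}, there are $p_i'(t)$ such that
\[
\nrm{h_i-\bar\omega_i(\cdot-p_i'\bfe_1)}_{L^2}\le\frac{\varepsilon}{4N}.
\]
Since $h_i\ge0$ and $\sum_ih_i\le\omega$, conservation of enstrophy gives
\[
\Big\Vert\omega-\sum_ih_i\Big\Vert_{L^2}^2\le\nrm{\omega_0}_{L^2}^2-\sum_i\nrm{h_i}_{L^2}^2\le C\eta .
\]
Thus $\nrm{\omega-\bar\omega_{\bfp'}}_{L^2}\le\varepsilon/2$.

On the support of $\varphi_i$ we have $\bar\omega_\bfp=\bar\omega_i(\cdot-p_i\bfe_1)$. By \eqref{eq:B}, the $L^2$ norm of $h_i$ outside the support of this dipole is therefore at most $\varepsilon$. So the supports of $\bar\omega_i(\cdot-p_i\bfe_1)$ and $\bar\omega_i(\cdot-p_i'\bfe_1)$ intersect, and $|p_i'-p_i|\le C$. By Lemma \ref{lem:shift},
\[
|p_i'-P_i|\le C+\varepsilon_1(1+t)\le\ell/2,
\]
provided that $\nu$ is small and $\ell_0$ is large.

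We have recovered \eqref{eq:B} with both bounds halved, and with constants independent of $T$. The halved bounds also hold at $t=0$, and $\omega$ is continuous in time with values in $L^2$. Hence \eqref{eq:B} holds for all $t\ge0$. To obtain the stated shift estimate, we run the argument with a smaller $\varepsilon$, so that $\varepsilon_1$ in Lemma \ref{lem:shift} is below the prescribed value.
\end{proof}

\end{document}
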